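# The saturated fusion systems on Sylow 2-subgroups of the Monster and the Baby Monster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the Monster or the Baby Monster and $S$ a Sylow 2-subgroup of $G$. We show that every saturated fusion system on $S$ is constrained or isomorphic to the 2-fusion system of $G$. In particular none of them is exotic.

&nbsp;

Solomon has conjectured that *every simple saturated 2-fusion system is the fusion system of a finite simple group or a Benson–Solomon system* (see [BGLB]). The smallest Benson–Solomon system lives on a Sylow 2-subgroup of $\mathrm{Co}_3$. So it is natural to ask which fusion systems the Sylow subgroups of the other sporadic groups support.

For odd $p$, the determination of such systems with $O_p(\mathcal F)=1$ began with Ruiz and Viruel [RV] and was completed by van Beek [vB] and Gautam [Ga]. Exotic systems do occur, for instance on the Sylow 5- and 7-subgroups of the Monster. For $p=2$, computer searches have settled the groups of order at most $2^9$ [AOV] and of order $2^{10}$ [BGLB]. To our knowledge the question has been open for all sporadic groups with a larger Sylow 2-subgroup. We answer it for the two largest, the Monster $\mathbb M$ and the Baby Monster $\mathbb B$, where $|S|=2^{46}$ and $2^{41}$.

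**Main Theorem.** *Let $G$ be $\mathbb M$ or $\mathbb B$, let $S\in\mathrm{Syl}_2(G)$, and let $\mathcal F$ be a saturated fusion system on $S$. If $O_2(\mathcal F)=1$, then $\mathcal F\cong\mathcal F_S(G)$. If $O_2(\mathcal F)\ne1$, then $\mathcal F$ is constrained.*

**Corollary.** *There is no exotic fusion system on a Sylow 2-subgroup of $\mathbb M$ or $\mathbb B$.*

Here is an outline of the proof, which uses no machine calculation. We start from Stroth's method for $\Omega_8^+(2)$ in [St]. The group $S$ has an extraspecial subgroup $Q$ which is weakly closed in every fusion system on $S$, and an essential subgroup $E$ is studied through $Q\cap E$ and $N_Q(E)$. In [St] the quotient $S/Q$ has order 8, and the hardest case is handled with Goldschmidt amalgams. Here $S/Q$ has order $2^{21}$ or $2^{18}$, and we use two counting arguments instead.

The first is a variant of the usual argument producing 2F-offenders. It shows that $Q$ is normal in $N_{\mathcal F}(Z(S))$ (Proposition 3.5), so $Q$ is large in the sense of Henke and Salati [HS]. The second is a parity argument for the zeros of a quadratic form (Lemma 3.7). Together they show that only $C_S(Z_2(S))$ can be essential without containing $Q$ (Proposition 3.8). This part applies to every 2-group satisfying Hypothesis 3.1.

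We then put $H=\mathrm{Out}_{\mathcal F}(Q)$ and show that $O_2(\mathcal F)=1$ forces $O_2(H)=1$ (Proposition 4.5). For this we intersect $Q$ with a conjugate, as in Timmesfeld's work on large extraspecial subgroups [Ti]. It follows that $H$ is $\mathrm{Co}_1$ or $\mathrm{Co}_2$. That step uses the classification of the finite simple groups and is placed in the appendix.

Finally we show that $N_{\mathcal F}(Q)$ and $N_{\mathcal F}(Z_2(S))$ fit together in only one way. This is close to the uniqueness theorems for the amalgams of $\mathbb M$ and $\mathbb B$ in [Iv2, IS], where the shapes of the local subgroups are assumed. For $\mathbb B$ a second gluing has to be excluded (Lemma 5.3).

## 1. Preliminaries

Our reference for fusion systems is [AKO], and maps act on the right. A *model* for a fusion system $\mathcal F$ on a 2-group $S$ is a finite group $X$ with $S\in\mathrm{Syl}_2(X)$, $C_X(O_2(X))\le O_2(X)$ and $\mathcal F=\mathcal F_S(X)$.

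**Proposition 1.1.** *Let $\mathcal F$ be a saturated fusion system on a 2-group $S$.*

(a) [AKO, I.3.5] *Every morphism of $\mathcal F$ is a composite of restrictions of $\mathcal F$-automorphisms of $S$ and of essential subgroups.*

(b) [AKO, I.4.5] *A weakly closed subgroup is normal in $\mathcal F$ if and only if it lies in every essential subgroup.*

(c) [AKO, I.4.9] *If $\mathcal F$ is constrained, it has a model. Any two models are isomorphic by a map which is the identity on $S$.*

(d) [He, 3.1, 3.3] *If $Z\le U$ are normal subgroups of $S$ and $N_{\mathcal F}(Z)$ is constrained, then so is $N_{\mathcal F}(U)$.*

For an essential subgroup $E$ we write $T=N_S(E)$ and let $G_E$ be a model for $N_{\mathcal F}(E)$. We let $H_E\ge T$ be the preimage of a strongly 2-embedded subgroup of $G_E/E$. The next lemma records standard properties of such subgroups.

**Lemma 1.2.** *All involutions of $G_E/E$ are conjugate. If $xE$ and $x_0E$ are involutions of $T/E$ and $g\in G_E\setminus H_E$, then $x_0^g\notin H_E$, and $\langle x,x_0^g\rangle E/E$ is dihedral of order $2r$ with $r>1$ odd.*

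## 2. Some results about the Sylow 2-subgroups of $\mathbb M$ and $\mathbb B$

Let $\Lambda$ be the Leech lattice in its usual coordinates, and let $\bar\Lambda=\Lambda/2\Lambda$ with its quadratic form. Let $\alpha$ and $u$ be the classes of $(8,0^{23})$ and $(4,4,0^{22})$. Let $J_1\cong2^{11}$ be the subgroup of $\mathrm{Co}_1$ of sign changes on Golay code words.

**Notation.** Let $Z=Z(S)=\langle z\rangle$, $C=C_G(z)$ and $Q=O_2(C)$. Then $Q$ is extraspecial of plus type and order $2^{2n+1}$, and $C_C(Q)=Z$. With $K=C/Q$ and $V=Q/Z$ we have:

| $G$ | $n$ | $K$ | $V$ | $M$ |
|---|---|---|---|---|
| $\mathbb M$ | 12 | $\mathrm{Co}_1$ | $\bar\Lambda$ | $\mathrm M_{24}$ |
| $\mathbb B$ | 11 | $\mathrm{Co}_2=C_{\mathrm{Co}_1}(u)$ | $u^\perp/\langle u\rangle$ | $\mathrm{Aut}(\mathrm M_{22})$ |

We write $V$ additively. Bars denote images modulo $Q$, and $\hat U$ is the preimage in $Q$ of a subspace $U\le V$. We keep the name $\alpha$ for the image of $\alpha$ in $V$.

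Put $J=J_1\cap K$ and arrange that $J\le\bar S$. Let $I\le V$ be the image of the lattice vectors whose coordinates are all divisible by 4. For $y\in\mathrm{Co}_1$ put $\Lambda_y=[\bar\Lambda,y]$. The class of the sign changes on octads is called 2A.

The following facts are standard; see [As, Atlas, CS, Iv1]. The uniqueness in (a) holds because $J$ is not an FF-module for $M$ [MS].

**Lemma 2.1.**

(a) *$C_K(\alpha)=N_K(J)=J{:}M$. The group $J$ has rank $n-1$ and is the only elementary abelian subgroup of $\bar S$ of rank at least $n-1$. As an $M$-module it is irreducible and not self-dual. Every involution $y\in \mathrm M_{24}$ satisfies $|[J_1,y]|\ge16$.*

(b) *$C_V(J)=\langle\alpha\rangle$, and $I=[\alpha^\perp,J]$ is totally singular of dimension $n$. The group $J$ acts faithfully on $I$ as the full group of transvections with centre $\alpha$. Dually, for $x\in V\setminus\alpha^\perp$ the map $y\mapsto[x,y]+I$ is an isomorphism $J\to\alpha^\perp/I$.*

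(c) *An involution $y$ of $\mathrm{Co}_1$ outside 2A has $\dim\Lambda_y=12$.*

(d) *Let $y$ be the sign change on an octad $O$. Then $\Lambda_y$ is the image of $\Lambda\cap\mathbb R^O\cong\sqrt2E_8$, and it is totally singular of dimension 8. The group $R_y=O_2(C_{\mathrm{Co}_1}(y))$ is extraspecial of order $2^9$. The quotient $C_{\mathrm{Co}_1}(y)/R_y\cong\Omega_8^+(2)$ acts on $\Lambda_y$, $\Lambda_y^\perp/\Lambda_y$ and $R_y/\langle y\rangle$ as on its three 8-dimensional orthogonal modules. The sign changes on the octads disjoint from $O$ make up $(R_y\cap J_1)\setminus\langle y\rangle$, and every involution in $R_y\setminus\langle y\rangle$ is conjugate in $C_{\mathrm{Co}_1}(y)$ to one of them.*

(e) *$Z(\bar S)=\langle t\rangle$, where $t\in J$ is the sign change on an octad, and $R:=R_t\le\bar S$. If $G=\mathbb B$, then $u\in\Lambda_t$, and $C_K(t)/R\cong\mathrm{Sp}_6(2)$ acts naturally on $[V,t]$ and irreducibly on $R/\langle t\rangle$.*

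(f) *$Z_2:=Z_2(S)$ is the preimage of $\langle\alpha\rangle$, and $N_G(Z_2)$ induces $\Sigma_3$ on it. If $G=\mathbb B$, there is an elementary abelian $Z_3\trianglelefteq S$ of order 8 on which $N_G(Z_3)$ induces $\mathrm L_3(2)$.*

We will also use that $\Omega_8^+(2)$ has 2-rank 6 and contains no transvection on any of the three modules in (d).

**Lemma 2.2.** *Let $y$ be an involution of $K$.*

(a) *If $y\notin 2A$, then $\dim[V,y]\ge n-1$. If $y\in 2A$, then $\dim[V,y]=8$, unless $G=\mathbb B$ and $u\in\Lambda_y$, in which case $\dim[V,y]=6$.*

(b) *Let $y\in 2A$ and let $r\in (K\cap R_y)\setminus\langle y\rangle$ be an involution. Then $u\notin\Lambda_y\cap\Lambda_r$ and $\dim([V,y]+[V,r])\ge n$.*

*Proof.* (a) Passing from $\bar\Lambda$ to $u^\perp/\langle u\rangle$ lowers the dimension of a commutator space by at most 2, which gives the first claim. Let $G=\mathbb B$ and $y\in 2A$. If $u\notin\Lambda_y$, then $\bar\Lambda=u^\perp+C_{\bar\Lambda}(y)$, so $[V,y]$ is the isomorphic image of $\Lambda_y$. If $u=[v,y]$ for some $v$, then $[u^\perp,y]$ is a hyperplane of $\Lambda_y$. This hyperplane contains $u$, because $(v,u)$ equals the value of the quadratic form at $u$, which is $0$.

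(b) Conjugate in $\mathrm{Co}_1$ so that $y$ and $r$ belong to disjoint octads $O$ and $O'$. Then $\Lambda_y\cap\Lambda_r$ has order equal to the index of $(\Lambda\cap\mathbb R^O)\oplus(\Lambda\cap\mathbb R^{O'})$ in the Barnes–Wall lattice $\Lambda\cap\mathbb R^{O\cup O'}$. The determinants are $2^{16}$ and $2^8$, so this index is $2^4$ and $\dim(\Lambda_y+\Lambda_r)=12$.

A class of minimal vectors lying in $\Lambda_y$ has its minimal vectors in $\mathbb R^O$, so it does not lie in $\Lambda_r$. Hence $u$ lies in at most one of $\Lambda_y,\Lambda_r,\Lambda_{yr}$. For $G=\mathbb B$, the proof of (a) applied to the other two shows that $[V,\langle y,r\rangle]$ contains the image of a 12-dimensional space. That image has dimension at least 11. $\square$

**Lemma 2.3.** *Let $A\le\bar S$ be elementary abelian of rank $m$, and let $1\neq y\in A$. Then $\dim(C_V(A)+[V,y])<2n-m$.*

*Proof.* Put $U=C_V(A)+[V,y]$. Then $U\le C_V(y)$, which has codimension $\dim[V,y]$.

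If $m=n-1$, then $A=J$ and $U=[V,y]$ has dimension at most $n$. So let $m\le n-2$. By Lemma 2.2(a) we may assume $y\in 2A$. If there is $r\in(A\cap R_y)\setminus\langle y\rangle$, then $r$ centralizes $U$, and $U$ has codimension at least $n$ by Lemma 2.2(b).

So suppose $A\cap R_y=\langle y\rangle$. Then $m\le7$, and we may assume that $\dim[V,y]=6\le m$. Now $u\in\Lambda_y$, so $\Lambda_y^\perp/\Lambda_y$ is a section of $C_V(y)/[V,y]$. The group $A$ acts nontrivially on this section and induces no transvection. Hence $U$ has codimension at least 2 in $C_V(y)$, and at least 8 in $V$. $\square$

## 3. The essential subgroups of $S$

In this section $S$ is any 2-group satisfying the following hypothesis. By Lemmas 2.1 and 2.3 it holds for the groups of Section 2.

**Hypothesis 3.1.** *$Q\trianglelefteq S$ is extraspecial of plus type and order $2^{2n+1}$ with $n\ge2$, and $C_S(Q)=Z(Q)=Z=\langle z\rangle$. Put $V=Q/Z$ and $\bar S=S/Q$. For every elementary abelian $A\le\bar S$ of rank $m\ge1$:*

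(i) *$m\le n-1$, and if $m=n-1$ then $|C_V(A)|=2$;*

(ii) *$\dim(C_V(A)+[V,y])<2n-m$ for all $1\ne y\in A$.*

**Lemma 3.2.** *$Q$ is the only subgroup of $S$ isomorphic to $Q$. In particular it is weakly closed in every fusion system on $S$.*

*Proof.* Let $Q\cong Q^*\le S$ and $Z^*=Z(Q^*)$. If $Z^*=Z$, then $\overline{Q^*}$ is elementary abelian, of rank $m$ say, and centralizes a subspace of dimension $2n-m$. By (ii), $m=0$.

Suppose $Z^*\ne Z$. Then $\Phi(Q\cap Q^*)=1$, so $|Q\cap Q^*|\le2^{n+1}$. If $Z^*\le Q$, then $\overline{Q^*}$ is elementary abelian of rank at least $n$. If $Z^*\not\le Q$, then $Q\cap Q^*=1$ and $\bar S$ has 2-rank at least $n+1$. Both contradict (i). $\square$

**Notation 3.3.** Suppose $E$ is essential in some saturated fusion system on $S$ and $Q\not\le E$. Put $Q_0=Q\cap E$, $Q_1=Q\cap T$ and $V_0=Q_0/Z$. Then $Z\le Z(E)$ and $Q_1/Q_0=C_{Q/Q_0}(E)\ne1$. Every $E$-invariant subgroup of $Q$ properly containing $Q_0$ therefore meets $Q_1\setminus Q_0$.

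**Lemma 3.4.** *Let $x,x_0\in Q_1\setminus Q_0$ and $g\in G_E\setminus H_E$. Then $L=\langle x,x_0^g\rangle$ does not normalize both $Z$ and $Q_0$.*

*Proof.* Otherwise the elements of $LE$ centralizing $Z$, $Q_0/Z$ and $E/Q_0$ form a normal subgroup containing $x$. It is a 2-group, as $C_{G_E}(E)\le E$. But $O_2(LE/E)=1$ by Lemma 1.2. $\square$

From now on $\mathcal F$ is a saturated fusion system on $S$.

**Proposition 3.5.** *$Q$ is normal in $N_{\mathcal F}(Z)$. So $N_{\mathcal F}(Z)=N_{\mathcal F}(Q)$, and this system is constrained.*

*Proof.* Suppose not. By Proposition 1.1(b) we can choose an essential subgroup $E$ of $N_{\mathcal F}(Z)$ with $Q\not\le E$, of largest possible order. Here $G_E$ centralizes $Z$. By Proposition 1.1(a), a morphism of $N_{\mathcal F}(Z)$ defined on a subgroup larger than $E$ extends to an $N_{\mathcal F}(Q)$-morphism. Applying this to conjugation on $E\langle x\rangle$ we get
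$$\text{if }x,x'\in Q_1\setminus Q_0,\ h\in G_E\text{ and }x^hE=x'E,\text{ then }Q_0^h=Q_0.\tag1$$

We work modulo $Z$. Fix $x_0\in Q_1\setminus Q_0$ and $g\in G_E\setminus H_E$, and put $B=V_0^g$ and $D=V_0\cap B$. Then $[V_0,B]\le D$, and $B\ne D$ by Lemma 3.4. We claim that
$$[x,y]\notin D\quad\text{for all }x\in Q_1\setminus Q_0\text{ and }y\in B\setminus D.\tag2$$
By Lemma 1.2 there is $h\in\langle x,x_0^g\rangle$ with $x_0^{gh}E=xE$, and then $B^h=V_0$ by (1). Both $x$ and $x_0^g$ centralize $D$. If $[x,y]\in D$, they both fix $yD$, hence so does $h$, and $y\in y^hD\subseteq V_0$. This proves (2).

The group $A=\bar B\cong B/D$ is elementary abelian of rank $m=\dim V_0/D$. It centralizes $D$ and is normal in $\bar E$. Choose $1\ne y\in A\cap Z(\bar E)$. The subspace $\{v\in V:[v,y]\in D\}$ is $E$-invariant and contains $V_0$, so it equals $V_0$ by (2). Hence
$$\dim(D+[V,y])=\dim D+\dim V/V_0=2n-m,$$
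contrary to (ii). $\square$

Now let $E$ be an $\mathcal F$-essential subgroup with $Q\not\le E$. By Proposition 3.5, $C_{G_E}(z)$ normalizes $Q_0$.

**Lemma 3.6.** *If $g\in G_E\setminus H_E$, then $C_Q(z^g)=Q_0$.*

*Proof.* As $z^g\in Z(E)$, the group $C_Q(z^g)$ is $E$-invariant and contains $Q_0$. If it is larger, some $x\in Q_1\setminus Q_0$ centralizes $z^g$. Then $\langle x,x^{g^{-1}}\rangle$ centralizes $z$ and so normalizes $Q_0$, against Lemma 3.4. $\square$

**Lemma 3.7.** *$|Q:Q_0|=2$.*

*Proof.* Suppose $|Q:Q_0|>2$. By Lemma 3.6,
$$z^g\notin Q\quad\text{for all }g\in G_E\setminus H_E.\tag1$$
Fix such a $g$. Put $b=z^g$, $B=Q_0^g$, $D=Q\cap B=Q_0\cap B$ and $W=[V,b]$.

By (1), applied to $g$ and $g^{-1}$, neither $b$ nor $z$ lies in $D$. As $D\trianglelefteq E$, it follows that $D$ is elementary abelian and is centralized by $Q_0$ and by $B$. Let $d$ be its rank and $\tilde D=DZ/Z$. Then $\dim\tilde D=d$, $\tilde D\le V_0\cap V_0^\perp$, and $\bar B\cong B/D$ centralizes $\tilde D$. Also $V_0$ has index at most 2 in $C_V(b)=W^\perp$, and $b$ inverts every element of $\hat W$.

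Put $\Omega=\{e\in D\setminus\{1\}: be\in b^Q\}$. We first show that
$$|\Omega|\text{ is even.}\tag2$$
Otherwise $E$ fixes some $e\in\Omega$, say $be=b^x$ with $x\in Q$. Then $E$ fixes the coset $C_Q(b)x=Q_0x$, so $x\in Q_1\setminus Q_0$. Now $b^x\in B$ gives $z^{gxg^{-1}}\in Q$. But $gxg^{-1}\notin H_E$ by Lemma 1.2, which contradicts (1). This proves (2).

Next we show that
$$V_0\ne W^\perp.\tag3$$
Suppose $V_0=W^\perp$. Then $\tilde D\le W$, and $b$ centralizes $\hat W$, so $W$ is totally singular. Hence $Q_0$ contains an elementary abelian group of rank $n+1$, and $\bar B$ contains one of rank $n+1-d$ which centralizes $\tilde D$. By (i), $d\ge3$.

The map $Q_0x\mapsto[b,x]Z$ is an isomorphism $Q/Q_0\to W$. On the $d$-dimensional preimage of $\tilde D$ define
$$f(Q_0x)=[b,x]D\in DZ/D\cong\mathrm{GF}(2).$$
Since $[b,xx']=[b,x'][b,x][b,x,x']$, the function $f$ is a quadratic form. As $d\ge3$, it has an even number of zeros by the Chevalley–Warning theorem. Its nonzero zeros correspond bijectively to $\Omega$, so $|\Omega|$ is odd. This proves (3).

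By (3), $bz\in b^Q$, and so $b^Q=b\hat W$. Thus $\Omega=(D\cap\hat W)\setminus\{1\}$, and (2) gives $\tilde D\cap W=0$. Since $W$ has index 2 in $V_0^\perp$, we get $d\le1$.

Suppose $W$ is totally singular. Then $Q_0$ contains an elementary abelian group of rank $n$, so $\bar B$ contains one, $A$, of rank $n-d$. By (i), $d=1$ and $C_V(A)=\tilde D$. But $A$ centralizes $\bar b$, so it has a nonzero fixed vector in $W$. This is a contradiction.

So $\hat W$ contains an element of order 4, which $b$ does not centralize. Hence $W^\perp=V_0+W$. Then $\tilde D\le(V_0+W)^\perp=W$, so $D=1$ and $[Q_0,B]=1$. The group $Q_0\cap\hat W$ is elementary abelian of rank $k=\dim W$ and contains $z$. Its conjugate under $g$ maps isomorphically onto a subgroup $A\le\bar S$ containing $\bar b$. Now $C_V(A)+[V,b]$ contains $V_0+W$, which has dimension $2n-k$. This contradicts (ii). $\square$

**Proposition 3.8.** *Assume Hypothesis 3.1, and let $E$ be an $\mathcal F$-essential subgroup with $Q\not\le E$. Then $Z_2(S)$ is a fours group, $E=C_S(Z_2(S))$, and $\mathrm{Aut}_{\mathcal F}(E)$ normalizes $Z_2(S)$ and induces $\Sigma_3$ on it. Consequently*
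$$\mathcal F=\langle N_{\mathcal F}(Q),\ \mathrm{Aut}_{\mathcal F}(C_S(Z_2(S)))\rangle .$$

*Proof.* By Lemma 3.7, $Q\le T$ and $Y=Z(Q_0)$ has order 4. For $g\in G_E\setminus H_E$, the element $z^g$ centralizes the hyperplane $V_0$, so it lies in $Q$ by (ii). Lemma 3.6 now gives $Y=\langle z,z^g\rangle$. Using this also for $g^{-1}$, we see that $Y^g=Y$.

Hence $Y\trianglelefteq G_E$, and $G_E$ induces $\Sigma_3$ on $Y$. All involutions of $G_E/E$ are conjugate and $Q$ does not centralize $Y$. Therefore $C_T(Y)=E$.

Choose $\varphi\in\mathrm{Hom}_{\mathcal F}(N_S(Y),S)$ such that $Y'=Y\varphi$ is fully normalized. By Lemma 3.2, $Q\varphi=Q$, so $Y'=\langle z,a\rangle\le Q$. An $\mathcal F$-automorphism of $Y'$ sending $z$ to $a$ extends to $C_S(Y')$. It maps $C_Q(a)$ onto a group $B\le C_S(Y')$ of order $2^{2n}$ with $\Phi(B)=\langle a\rangle$. Then $\Phi(Q\cap B)=1$, so
$$\bar B\text{ is elementary abelian of rank at least }n-1.\tag1$$
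By (i), $C_V(\bar B)=Y'/Z$. Thus $C_V(\bar S)=Y'/Z$ and $Y'=Z_2(S)$.

As $E$ is fully normalized, there is $\psi\in\mathrm{Hom}_{\mathcal F}(N_S(E\varphi),T)$ with $E\varphi\psi=E$. Then $Y'\psi=Y$, so $\psi$ maps $N_{C_S(Y')}(E\varphi)$ into $C_T(Y)=E$. Hence $E\varphi=C_S(Y')$, and $|S:E|=2$. Now $Y=Z(Q\cap E)$ is normal in $S$, so $Y=Z_2(S)$. The last assertion follows from Proposition 1.1(a). $\square$

## 4. The automizer of $Q$

We return to the notation of Section 2 and assume that $O_2(\mathcal F)=1$. Then $Q$ is not normal in $\mathcal F$, so $C_S(Z_2)$ is essential.

**Notation 4.1.** Let $C^*$ be a model for $N_{\mathcal F}(Q)$. Put $H=C^*/Q\le \mathrm O(V)$, so that $\bar S\in\mathrm{Syl}_2(H)$. By Proposition 1.1(d), $N_{\mathcal F}(Z_2)$ has a model $P$. The groups $C_P(z)$ and $N_{C^*}(Z_2)$ are models for the same system, and we identify them by Proposition 1.1(c).

Write $Z_2=\langle z,a\rangle$ and $N_0=C_P(Z_2)$, and choose $\sigma\in P$ interchanging $z$ and $a$. Put $Q_0=C_Q(a)$ and $B=Q_0^\sigma$. Both groups are normal in $N_0$, and $P=\langle N_0,Q,Q^\sigma\rangle$. Finally put $W=[V,t]$ and $W_0=W\cap I$.

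**Lemma 4.2.**

(a) *$\bar B=J$, $Q\cap B=\hat I$, and $J\trianglelefteq C_H(\alpha)$.*

(b) *Every $N_0$-invariant subgroup $U$ with $Z_2\le U\le\hat I$ is normal in $P$.*

(c) *No nontrivial 2-group is normal in both $C^*$ and $P$.*

*Proof.* As in (1) of Proposition 3.8, $\bar B$ is elementary abelian of rank at least $n-1$. So $\bar B=J$ and $|Q\cap B|=2^{n+1}$. Since $Q\cap B$ contains $Z[Q_0,B]=\hat I$, the two are equal. Also $C_H(\alpha)=\overline{N_0}$, which gives (a).

Part (b) holds because $[U,Q]\le Z$ and $[U,Q^\sigma]\le\langle a\rangle$. A group as in (c) would be normal in $\mathcal F$ by Proposition 3.8. $\square$

**Lemma 4.3.** *Let $V_H=\langle\alpha^H\rangle$. Then $W_0$ is a hyperplane of $W$ and $W_0<V_H$.*

*Proof.* By Lemma 4.2(b) and (c), $V_H\not\le I$. Fix $x\in V\setminus\alpha^\perp$. By Lemma 2.1(b), the only nonzero vector of $V/I$ fixed by $\bar S$ is $[x,t]+I$. So $V_H$ contains some $w\in[x,t]+I$. For $y\in J$ we have
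$$[w,y]\equiv[x,t,y]=[x,y,t]\pmod{\langle\alpha\rangle}.$$
As $\alpha^\perp=I+[x,J]$ and $[I,t]=\langle\alpha\rangle$, it follows that $[\alpha^\perp,t]\le V_H$. Finally $[\alpha^\perp,t]\le I$ and $[x,t]\notin I$. So $[\alpha^\perp,t]=W_0$, and this is a hyperplane of $W$. $\square$

**Lemma 4.4.** *If $O_2(H)\ne1$, then $t\in Z(H)$.*

*Proof.* We have $t\in Z(O_2(H))$. So $Y=\langle t^H\rangle$ is an elementary abelian normal subgroup of $\bar S$, and it centralizes $V_H$. Let $t'=t^h$ with $h\in H$. Then $Y$ centralizes the hyperplane $W_0^h$ of $[V,t']=W^h$. We claim that
$$\alpha\in[V,t'].\tag1$$

Let $G=\mathbb M$. Then $t'\in 2A$, as $\dim[V,t']=8$. Since $C_K(t')$ induces no transvection on $[V,t']$, the group $Y$ centralizes this space. Thus $[V,Y,Y]=0$. By Lemma 2.1(d), the nontrivial elements of $Y\cap J$ are sign changes on pairwise disjoint octads, so $|Y\cap J|\le4$. An element $y\in Y\setminus J$ would give a subgroup $[J,y]\le Y\cap J$ of order at least 16. Hence $Y\le J$, and (1) follows from Lemma 2.1(b).

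Let $G=\mathbb B$. As $\alpha\in W$, we may assume $t'\ne t$. By Lemma 2.2, the involutions in $R\setminus\langle t\rangle$ have 8-dimensional commutator space on $V$. So $t'\notin R$, and $t'$ induces on $W$ the symplectic transvection with axis $W_0$. Its centre is $\bar S$-invariant and hence is $\langle\alpha\rangle$. This proves (1).

By (1), $V_H\le\bigcap_hW^h$. Lemma 4.3 then gives $V_H=W=[V,t']$. So $t'$ centralizes $W$ and lies in $R$. By Lemma 2.2(b), $t'=t$. $\square$

**Proposition 4.5.** *$O_2(H)=1$. Consequently $H\cong K$.*

*Proof.* Suppose $O_2(H)\ne1$. By Lemma 4.4, the elementary abelian group $\hat W$ is normal in $C^*$. By Lemma 4.2(b), $\hat W_0$ is normal in $P$.

The group $\hat W^\sigma\le B$ is normal in $N_0$ and meets $Q$ in $\hat W_0$. So $\hat W^\sigma=\hat W_0\langle b\rangle$, where $b$ is an involution with $\bar b=t$. Put
$$U=\hat W\hat W^\sigma=\hat W\langle b\rangle .$$
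This group is normalized by $N_0$ and $\sigma$. It is also normalized by $Q$, as $[Q,b]\le\hat W$. So $U\trianglelefteq P$. We will show that $U\trianglelefteq C^*$, which contradicts Lemma 4.2(c).

Let $Q_2=C_Q(\hat W)$, the preimage of $W^\perp$. The element $b$ inverts, and so centralizes, $\hat W=Z(Q_2)$. It also centralizes $Q_2/Z$. Hence $b$ acts on $Q_2$ like some element $e\in Q_2$. Then
$$U'=\hat W\langle be\rangle=Z\bigl(C_{Q\langle b\rangle}(\hat W)\bigr)$$
is normal in $C^*$. Let $\tilde e$ be the image of $e$ in $\mathcal W=W^\perp/W$. As $S$ normalizes $U$ and $U'$, it fixes $\tilde e$. It is enough to prove that
$$H\text{ fixes }\tilde e.\tag1$$
Indeed, if $\tilde e=0$ then $U=U'$. Otherwise (1) shows that $C^*$ normalizes two subgroups of order 2 of the fours group $UU'/\hat W$, and hence also the third, $U/\hat W$.

Let $G=\mathbb M$ and $c\in Q_2$. Then $c^{\sigma^{-1}}\in B$ centralizes $\hat W_0$. As $\bar S$ induces no transvection on $W$, this element centralizes $W$. So $[\hat W^\sigma,c]\le\langle a\rangle$, and $[b,c]\in Z\cap\langle a\rangle=1$. Thus $\tilde e=0$.

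Let $G=\mathbb B$. Then $\mathcal W$ is an orthogonal space of dimension 10. The image of $\Lambda_t$ in $\mathcal W$ is spanned by a singular vector $e_0$, and $e_0^\perp/\langle e_0\rangle=\Lambda_t^\perp/\Lambda_t$.

For a singular vector $v\neq0$ of $\mathcal W$, let $\Sigma(v)$ be the group of isometries centralizing $v$ and $v^\perp/\langle v\rangle$. It has order $2^8$ and fixed space $\langle v\rangle$, and it acts regularly on the singular vectors outside $v^\perp$. We claim that
$$R\text{ induces }\Sigma(e_0)\text{ on }\mathcal W.\tag2$$
By Lemma 2.1(d), $R$ induces a subgroup of $\Sigma(e_0)$. Let $r\in R\setminus\langle t\rangle$ be an involution. By Lemma 2.2, $\dim(W\cap[V,r])\le6+8-11=3$, whereas $\dim[C_V(t),r]\ge16-11=5$. So $r$ acts nontrivially on $\mathcal W$. Now (2) follows from the irreducibility in Lemma 2.1(e).

In particular $\tilde e\in\langle e_0\rangle$. The normal subgroup $C_H(W)$ of $H$ has $R$ as a Sylow 2-subgroup. So its image in $\mathrm O(\mathcal W)$ has Sylow 2-subgroups of order $2^8$ and contains $\Sigma(v)$ for all $v\in e_0^H$.

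Suppose $e_0^H\ne\{e_0\}$. Then $e_0^H$ contains two distinct perpendicular vectors $v,v'$. For if it contains one singular vector outside $e_0^\perp$, it contains all of them. But $C_{\Sigma(v')}(v)$ normalizes $\Sigma(v)$ and is not contained in it, which gives a 2-group of order greater than $2^8$. So $H$ fixes $e_0$, and (1) holds.

We have shown $O_2(H)=1$. The second assertion follows from Lemma 4.2(a) and Proposition 6.1. $\square$

## 5. The fusion system $\mathcal F$

We continue to assume that $O_2(\mathcal F)=1$.

**Lemma 5.1.** *$C^*\cong C$.*

*Proof.* The group $K$ has a unique nontrivial irreducible module of dimension at most $2n$ in characteristic 2, and it has dimension $2n$ [HM, Ja]. This module carries a unique nonzero invariant quadratic form. So $H$ and $K$ are conjugate in $\mathrm O(V)=\mathrm{Out}(Q)$.

We may therefore regard $C^*$ and $C$ as extensions of $Q$ by $K$ with the same outer action. Their classes differ by an element of $H^2(K,Z)$. For $K=\mathrm{Co}_2$ this group is trivial.

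For $K=\mathrm{Co}_1$ the natural map $H^2(K,Z)\to H^2(K,\mathbb C^\times)$ is an isomorphism between groups of order 2. The obstruction to extending the faithful irreducible character $\chi$ of $Q$ lies in $H^2(K,\mathbb C^\times)$ [Is, Chapter 11]. It changes when the extension class is changed. So $\chi$ extends to exactly one of the two extensions. The obstruction vanishes if and only if $\chi$ extends to a Sylow 2-subgroup. Since $S$ is a Sylow 2-subgroup of both $C^*$ and $C$, the classes agree. $\square$

The isomorphism can be chosen to map $S$ onto $S$. After replacing $\mathcal F$ by an isomorphic system, we may thus assume $C^*=C$. Let $N=N_G(Z_2)$. Then $P$ and $N$ both contain $N_0=C_C(Z_2)$ as a normal subgroup with quotient $\Sigma_3$. Lemma 4.2(a) and (b) also hold with $N$ in place of $P$, and from now on we take $\sigma\in N$.

Let $R_0=O_2(N_0)=Q_0B$. Then $N_0/R_0\cong M$, and as $M$-modules
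$$R_0/\hat I\cong J\oplus J,\qquad \hat I/Z_2\cong J^*.$$
The group $Q_0$ induces $\mathrm{Hom}(\hat I/Z_2,Z)$ on $\hat I$, and $B$ induces $\mathrm{Hom}(\hat I/Z_2,\langle a\rangle)$. Hence $R_0$ induces all of $\mathrm{Hom}(\hat I/Z_2,Z_2)$, and $C_{N_0}(\hat I)=\hat I$. Also $Z(N_0)=Z_2$ and $R_0\le N_0'$.

For $G=\mathbb B$, let $\varepsilon:N_0\to\mathbb Z/2$ be the unique nontrivial homomorphism. Define $\gamma\in\mathrm{Aut}(N_0)$ by $y^\gamma=yz^{\varepsilon(y)}$.

**Lemma 5.2.** *Either $\mathrm{Aut}_P(N_0)=\mathrm{Aut}_N(N_0)$, or $G=\mathbb B$ and $\mathrm{Aut}_P(N_0)=\mathrm{Aut}_N(N_0)^\gamma$.*

*Proof.* Let $\Gamma$ be the group of automorphisms of $N_0$ which normalize $\hat I$ and centralize $\hat I/Z_2$, taken modulo those induced by $R_0$. These automorphisms centralize $N_0/R_0$, because $M$ is faithful on $\hat I/Z_2$.

The conjugates of $Q$ in $P$ and in $N$ induce subgroups $\Sigma_P$ and $\Sigma_N$ of $\Gamma$. Both are isomorphic to $\Sigma_3$, act faithfully on $Z_2$, and contain the involution $x$ induced by $Q$. Together with the inner automorphisms they generate $\mathrm{Aut}_P(N_0)$ and $\mathrm{Aut}_N(N_0)$ respectively. With $\Delta=C_\Gamma(Z_2)$ we have $\Gamma=\Delta\Sigma_N$.

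Each element of $\Delta$ has a representative $\delta$ which centralizes $\hat I$. Then $[N_0,\delta]\le C_{N_0}(\hat I)=\hat I$. So $\Delta$ is an elementary abelian 2-group.

The map $y\mapsto[y,\delta]$ induces an $M$-homomorphism $R_0/\hat I\to\hat I/Z_2$. It is zero because $J\not\cong J^*$. Hence the action of $\delta$ on $N_0/Z_2$ is given by a function $N_0/R_0\to\hat I/Z_2$, and $\Gamma$ centralizes both of these groups. It follows that $[\Delta,\Gamma]\le\Delta_0$, where $\Delta_0$ is the image in $\Gamma$ of
$$\mathrm{Hom}(N_0,Z_2)=\mathrm{Hom}(M,Z_2).$$

So $\Delta_0O_3(\Sigma_N)$ is a normal subgroup of 2-power index in $\Gamma$, and therefore $\Sigma_P\le\Delta_0\Sigma_N$. If $\Delta_0=1$ we are done. Otherwise $G=\mathbb B$ and $\Delta_0\Sigma_N\cong\Sigma_4$. The two subgroups $\Sigma_3$ of this group which contain $x$ are $\Sigma_N$ and $\Sigma_N^\gamma$. $\square$

**Lemma 5.3.** *$\mathrm{Aut}_P(N_0)=\mathrm{Aut}_N(N_0)$.*

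*Proof.* Otherwise $G=\mathbb B$ and $\mathrm{Aut}_P(N_0)=\mathrm{Aut}_N(N_0)^\gamma$. Take $Z_3$ as in Lemma 2.1(f). Since $Z_3\trianglelefteq S$, Lemma 2.2(a) gives $Z_3\le Q$. So $Z_3=\langle z,a,c\rangle$ for some $c$.

Put $T_3=C_S(Z_3)$. By the Frattini argument we may choose $\sigma$, and an element $g$, in $N_G(Z_3)\cap N_G(T_3)$ such that:

- $\sigma$ interchanges $z$ and $a$ and fixes $c$;
- $g$ interchanges $a$ and $c$ and fixes $z$.

In particular $Z_3\le Q\cap B=\hat I$ and $g\in C$. The element $\tau=\sigma g$ acts as $z\mapsto c\mapsto a\mapsto z$, so $\tau^3\in C$.

The automorphism $\sigma^\gamma$ of $N_0$ is $y\mapsto y^\sigma(az)^{\varepsilon(y)}$. Hence $\mathrm{Aut}_{\mathcal F}(T_3)$ contains the map $\theta:y\mapsto y^\tau(cz)^{\varepsilon(y)}$. It therefore also contains $\eta=\theta^3\tau^{-3}$, which is given by
$$y^\eta=y\,(za)^{\varepsilon(y)}(ac)^{\varepsilon(y^\tau)}(cz)^{\varepsilon(y^{\tau^2})}.$$
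As $\eta$ fixes $z$, it is induced by some $h\in C$, by Proposition 3.5.

Let $y\in Q_3:=C_Q(Z_3)$. Then $y\in Q_0$ and $y^{\tau^2}\in B$, so $y^h=y(ac)^{\varepsilon(y^\tau)}$. Thus $\bar h$ centralizes $Z_3/Z$ and $Q_3/Z_3$, and by duality also $Q/Q_3$. So $\bar h$ is a 2-element. It centralizes a subspace of codimension at most 3 in $V$, so $\bar h=1$ by Lemma 2.2(a). Hence $[Q_3,h]\le Z$, and
$$\varepsilon\text{ vanishes on }Q_3^\tau.\tag1$$

Now $Q_3^\tau$ has index 2 in $B^g$. So its image in $K$ is a subgroup of $J^g$ of order at least $2^9$, and it lies in $J{:}M$. We claim that
$$|J\cap J^g|\le2^4.\tag2$$
The group $J^g$ acts by sign changes on the coordinate frame $\alpha^g$. Since $c\in\hat I\setminus Z_2$, this frame is the frame of a sextet. For each of the six tetrads it contains a vector with entries $\pm4$ on that tetrad and $0$ elsewhere. An element of $J\cap J^g$ is therefore the sign change on a union of tetrads. This union is a code word, so the number of tetrads is even. Modulo complements there are $2^4$ such unions, which proves (2).

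By (1) and (2), $\mathrm M_{22}$ contains an elementary abelian group of order $2^5$. But its 2-rank is 4. $\square$

*Proof of the Main Theorem.* Let $O_2(\mathcal F)=1$. After the normalization following Lemma 5.1, we have $N_{\mathcal F}(Q)=\mathcal F_S(C)$. By Lemma 5.3, $\mathrm{Aut}_{\mathcal F}(C_S(Z_2))=\mathrm{Aut}_G(C_S(Z_2))$. Proposition 3.8, applied to both $\mathcal F$ and $\mathcal F_S(G)$, now gives $\mathcal F=\mathcal F_S(G)$.

If $O_2(\mathcal F)\ne1$, then $Z\le O_2(\mathcal F)$. By Propositions 3.5 and 1.1(d), $\mathcal F=N_{\mathcal F}(O_2(\mathcal F))$ is constrained. $\square$

The Corollary follows, since constrained systems have models.

## 6. Appendix

It remains to identify the group $H$. This is the step which uses the classification of the finite simple groups.

**Proposition 6.1.** *Let $H\le\mathrm{GL}(V)$ with $\bar S\in\mathrm{Syl}_2(H)$, $O_2(H)=1$ and $J\trianglelefteq C_H(\alpha)$. Then $H\cong K$.*

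*Proof.* We first show that
$$O(H)=1.\tag1$$
Otherwise $J$ normalizes a nontrivial elementary abelian subgroup $O$ of odd order. As $|C_V(J)|=2$, the group $J$ permutes the homogeneous components of $V$ under $O$ transitively. An element of $J$ which moves one component moves all of them, and so has an $n$-dimensional commutator space. But $J$ is generated by elements of 2A, for which this dimension is at most 8.

So $V$ is homogeneous, and $O$ generates a field $F\ne\mathrm{GF}(2)$ over which $J$ is semilinear. An involution inducing a nontrivial automorphism of $F$ also has an $n$-dimensional commutator space. Hence $J$ is $F$-linear, which contradicts $|C_V(J)|=2$. This proves (1).

Thus $L=F^*(H)=L_1\times\dots\times L_r$ with each $L_i$ nonabelian simple. As $|Z(\bar S)|=2$, the group $\bar S$ permutes the $L_i$ transitively. Next we show that
$$L\text{ is simple.}\tag2$$
Suppose some $y\in J$ moves $L_1$, and put $S_1=\bar S\cap L_1$. Then $J$ contains and centralizes $s^{-1}s^y$ for all $s\in S_1$. So $J_0=N_J(L_1)$ has index 2 in $J$ and centralizes $S_1$, while $J\cap S_1=1$. Adjoining a fours group of $S_1$ to $J_0$ gives an elementary abelian group of rank $n$, which is impossible. So $J$ normalizes each $L_i$.

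If $C_V(L_i)\ne0$, then it contains $\alpha$, and by transitivity $L\le C_H(\alpha)$. Then $[L,J]\le O_2(L)=1$, which is absurd. So an irreducible $L$-submodule of $V$, viewed over its endomorphism field $\mathrm{GF}(2^f)$, is a tensor product of $r$ nontrivial factors. Their dimensions $d_i$ satisfy $f\prod d_i\le24$.

If $r>1$, this forces $r=2$, and $L_1$ embeds in $\mathrm{SL}_2(2^f)$ with $f\le6$, in $\mathrm{SL}_3(4)$ or in $\mathrm{SL}_4(2)$. Then $|\mathrm{Aut}(L_1)|_2\le2^7$ and $|\bar S|\le2^{15}$. This proves (2).

Now $L\le H\le\mathrm{Aut}(L)$, and $L$ has a faithful module of dimension at most 24 in characteristic 2. Moreover $|H|_2$ is $2^{21}$ or $2^{18}$, and $H$ has 2-rank 11 or 10 respectively. We take orders, outer automorphism groups and 2-ranks from [GLS].

*Sporadic groups and groups of Lie type in odd characteristic.* By the tables in [HM], the only such groups with a module of this size and with $|\mathrm{Aut}(L)|_2\ge2^{18}$ are $\mathrm{Co}_1$ and $\mathrm{Co}_2$. They have no outer automorphisms, and comparing orders gives $H\cong K$.

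*Alternating groups.* Here $H$ is $\Sigma_{20}$, $\Sigma_{21}$, $A_{22}$, $A_{23}$, $A_{24}$ or $A_{25}$. In the first four cases a Sylow 2-subgroup has centre of order 4. In the last two the 2-rank is 12.

*Groups of Lie type over $\mathrm{GF}(2^f)$.* The groups $\mathrm{Sp}_4(2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm F_4(2)'$ are too small. For the others write $|L|_2=2^{fk}$ and $|H:L|_2=2^e$. Then $2^e$ divides $2f$. The centre of $\bar S\cap L$ has rank at least $f$, and $\bar S$ centralizes only a subgroup of order 2 in it. So $f\le2^e$.

Hence $f$ is a power of 2, $2^e\in\{f,2f\}$, and $fk+e\in\{18,21\}$. The possible values of $k$ up to 21 are $1,2,3,4,6,9,10,12,15,16,20,21$. This leaves at most
$$\mathrm L_2(2^{16}),\quad \mathrm{Sp}_4(16),\quad \mathrm L_5(4),\quad \mathrm L_7(2),\quad \mathrm U_5(4),\quad \mathrm U_7(2),\quad \Omega_{10}^\pm(2).$$
The first four have 2-rank at least 12. For the others $|\bar S|=2^{21}$. For $\mathrm U_5(4)$ we have $e=1$ and 2-rank 8, and for $\mathrm U_7(2)$ we have $e=0$ and 2-rank 9. In both cases $H$ has 2-rank less than 11.

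For $\Omega_{10}^\pm(2)$, the group $\bar S$ would have a normal extraspecial subgroup of order $2^{13}$. Then $\bar S/\langle t\rangle$ would contain an elementary abelian group $X$ of rank 12. The image of $X$ in $\bar S/R\le\Omega_8^+(2)$ has rank at most 6 and contains no transvection. So it has rank exactly 6 and centralizes a subspace of codimension 2 in $R/\langle t\rangle$. But a 2-subgroup of a symplectic group over $\mathrm{GF}(2)$ which centralizes a subspace of codimension 2 has order at most 8. This contradiction completes the proof. $\square$
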